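\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Global Volume Rigidity of Simplicial Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cruickshank, Jackson and Tanigawa showed that a generic realisation of a connected simplicial $(d-1)$-manifold in $\R^d$ is locally determined by the volumes of its $k$-faces when $1\leq k\leq d-3$, and conjectured the same for $k=d-2$. We prove a global version of this statement for all $d\geq 4$ and $1\leq k\leq d-2$: every realisation in $\R^d$ with the same $k$-volumes as a generic one has the same edge lengths. The only exception is the boundary of the $d$-simplex when $k=d-2$. It follows that the $k$-volumes determine a generic realisation with at least $d+2$ vertices up to congruence if and only if the graph of the manifold is $(d+1)$-connected. The results hold for all pseudomanifolds and, more generally, for all simplicial circuits.
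\end{abstract}

{\small\textbf{MSC classification:} 52C25 (Primary); 05E45, 57Q15 (Secondary)}

\section{Introduction}

This paper asks when a configuration of points can be recovered from the volumes of some of the simplices it spans. Let $H=(V,E)$ be a hypergraph. Two realisations $p,q:V\to\R^d$ of $H$ are {\em volume equivalent} if $\Vol(p(\Delta))=\Vol(q(\Delta))$ for all $\Delta\in E$. The pair $(H,p)$ is {\em globally volume rigid} if every volume equivalent $q$ is congruent to $p$, and {\em volume rigid} if this holds for all such $q$ in a neighbourhood of $p$. We take $p$ to be {\em generic}, which means that its coordinates are algebraically independent over $\Q$. No condition is placed on $q$.

Our hypergraphs will be the {\em $k$-skeleton hypergraphs} $H_k(\cS)$, whose hyperedges are the $k$-faces of a simplicial complex $\cS$. Suppose that $\cS$ is a connected simplicial $(d-1)$-manifold. Its graph $H_1(\cS)$ is generically rigid in $\R^d$ by theorems of Kalai \cite{K} ($d\geq4$) and Fogelsanger \cite{F} ($d\geq 3$), and Cruickshank, Jackson and Tanigawa \cite{CJTglob} determined when it is globally rigid. In \cite[Theorem 1]{CJT} the same authors proved that $H_k(\cS)$ is generically volume rigid in $\R^d$ for $1\leq k\leq d-3$. They conjectured this for $k=d-2$ as well \cite[Conjecture 2]{CJT}, and proved their conjecture for $d\leq 6$. The volume rigidity of complete hypergraphs is treated in \cite{CJT} and by Lew, Nevo, Peled and Raz \cite{LNPR}. For $k\geq 2$ all of these results are local.

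We will prove a global theorem, for a class of complexes larger than manifolds. A pure simplicial $(d-1)$-complex is a {\em $(d-1)$-cycle} if each of its {\em ridges}, i.e.\ $(d-2)$-faces, lies in an even number of facets. It is a {\em simplicial $(d-1)$-circuit} if, in addition, no non-empty proper subset of its facets forms a cycle. Every pseudomanifold, and hence every connected simplicial manifold, is a simplicial circuit \cite[Section 3]{CJTglob}.

\begin{theorem}\label{thm:main}
Let $d\geq 4$ and $1\leq k\leq d-2$. Let $\cS$ be a simplicial $(d-1)$-circuit and $p$ be a generic realisation of $H_k(\cS)$ in $\R^d$.
\begin{itemize}
\item[(a)] $(H_k(\cS),p)$ is volume rigid.
\item[(b)] Unless $k=d-2$ and $\cS$ is the boundary of a $d$-simplex, every volume equivalent realisation $q$ in $\R^d$ satisfies $\|q(x)-q(y)\|=\|p(x)-p(y)\|$ for all edges $xy$ of $\cS$.
\end{itemize}
\end{theorem}

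Part (a) contains both the theorem and the conjecture of \cite{CJT} and extends them to circuits. It has a short proof, given in Section~\ref{sec:fan}. Our main contribution is part (b), which yields the following characterisation.

\begin{theorem}\label{thm:global}
Let $d,k,\cS,p$ be as in Theorem~\ref{thm:main} and suppose that $\cS$ has at least $d+2$ vertices. Then $(H_k(\cS),p)$ is globally volume rigid if and only if the graph of $\cS$ is $(d+1)$-connected.
\end{theorem}

The exception in Theorem~\ref{thm:main}(b) and the genericity of $p$ are both needed, as examples of Tuckey and of Mohar and Rivin \cite{MR} show. The range of $k$ is also best possible, since every connected triangulable $(d-1)$-manifold has a triangulation for which (a) fails when $k=d-1$. See Section~\ref{sec:closing}.

Most of the work concerns the case $k=d-2$. We regard $q$ as an algebraic function of $p$, and show that it suffices to find one vertex $v$ and one ridge $R$ such that the shape of $q(R)$ does not depend on $p(v)$. This step was suggested by Tanigawa's theorem \cite{T} that vertex-redundantly rigid graphs are globally rigid. Deleting a vertex may destroy volume rigidity, however. To overcome this we show that $p$ and $q$ must also agree on the volumes of certain simplices which need not be faces of $\cS$. Section~\ref{sec:three} contains the necessary rank calculations, and Section~\ref{sec:global} contains the global arguments.

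\section{Volumes and edge lengths}

We begin by describing how volumes vary with edge lengths, and then collect some facts about circuits. Throughout the paper $d\geq 4$, and we write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\sm\{x\}$.

\subsection{Strains and taut hypergraphs}

For $p:V\to\R^d$, put $\ell_{xy}(p)=\|p(x)-p(y)\|^2$. For a $(k+1)$-set $\Delta\subseteq V$, the Cayley--Menger formula gives a homogeneous polynomial $W_\Delta\in\Q[\ell]$ of degree $k$ whose value at $\ell(p)$ is
\[
W_\Delta(p)=(k!\,\Vol(p(\Delta)))^2 .
\]
A {\em strain} is a real function $s$ on the pairs of $V$, which we think of as a variation of $\ell$. We write $s(X)$ for the sum of $s$ over the pairs in $X$, and say that $s$ {\em vanishes on $X$} if it is zero on each of these pairs. The strain $s$ {\em preserves $\Delta$ at $p$} if $\sum_e \frac{\partial W_\Delta}{\partial \ell_e}(p)\,s_e=0$.

The {\em pairs of a hypergraph} $H$ are the pairs contained in its hyperedges. We say that $H$ is {\em taut at $p$} if every strain which preserves all hyperedges at $p$ is zero on all pairs of $H$, and that $H$ is {\em taut} if it is taut at some realisation in $\R^d$.

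Call $p$ {\em quasi-generic} if every polynomial in $\Q[\ell]$ which vanishes at $p$ vanishes at all realisations in $\R^d$. Generic realisations are quasi-generic. Tautness says that a matrix with entries in $\Q[\ell]$ has independent columns, so a taut hypergraph is taut at every quasi-generic realisation.

\begin{lemma}\label{lem:formula}
Let $\Gamma$ be an invertible symmetric matrix indexed by $\Delta$ such that $\ell_{xy}(p)=\Gamma_{xx}+\Gamma_{yy}-2\Gamma_{xy}$ for all $x,y\in\Delta$. Put $\mu=\Gamma^{-1}{\bf 1}$ and $m=\sum_x\mu_x$. Then $s$ preserves $\Delta$ at $p$ if and only if
\[
\sum_{xy\subseteq\Delta}\bigl(\mu_x\mu_y-m\,(\Gamma^{-1})_{xy}\bigr)s_{xy}=0 .
\]
\end{lemma}
\begin{proof}
The Gram matrix of the edge vectors at a vertex of $p(\Delta)$ represents the restriction of $\Gamma$ to ${\bf 1}^\perp$. Hence $W_\Delta=\det\Gamma\cdot{\bf 1}^\top\Gamma^{-1}{\bf 1}$. Differentiate this identity, keeping the diagonal of $\Gamma$ fixed and varying $\Gamma_{xy}$ by $-s_{xy}/2$.
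\end{proof}

We say that $p$ is {\em orthocentric} on $X$, with non-zero {\em weights} $\lambda_x$, if $\ell_{xy}(p)=1/\lambda_x+1/\lambda_y$ for all pairs $xy$ in $X$. A regular simplex is an example. In this situation we replace each $s_{xy}$ by $\lambda_x\lambda_ys_{xy}$ and call the result the {\em weighted} strain. By Lemma~\ref{lem:formula}, a weighted strain $s$ preserves $\Delta\subseteq X$ if and only if $s(\Delta)=0$. This scaling is used in \cite{LNPR} for a regular simplex together with its centroid.

\begin{lemma}\label{lem:facet}
Let $F$ be a $d$-set and $s$ be a strain which preserves all $(d-1)$-subsets of $F$ at $p$.
\begin{itemize}
\item[(a)] If $p$ is orthocentric on $F$ and $s$ is weighted, then $\sum_{w\in F-i}s_{iw}=0$ for all $i\in F$.
\item[(b)] If $p$ is quasi-generic and $s$ vanishes on $F-x$ for some $x\in F$, then $s$ vanishes on $F$.
\end{itemize}
\end{lemma}
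\begin{proof}
Adding the equations $s(F-i)=0$ gives $(d-2)s(F)=0$, and (a) follows. By (a), the conclusion of (b) holds at a regular simplex. It is a rank condition, so it holds at $p$.
\end{proof}

\subsection{Simplicial circuits}

We will use two known results on the graph of a circuit. The first is due to Fogelsanger \cite{F}, and the second is \cite[Theorem 1.4]{CJTglob}.

\begin{theorem}\label{thm:graph}
Let $G$ be the graph of a simplicial $(d-1)$-circuit, where $d\geq4$, and let $p$ be a generic realisation of $G$ in $\R^d$.
\begin{itemize}
\item[(a)] $(G,p)$ is infinitesimally rigid.
\item[(b)] If $G$ has at least $d+2$ vertices, then $(G,p)$ is globally rigid if and only if $G$ is $(d+1)$-connected.
\end{itemize}
\end{theorem}

A set of facets is {\em strongly connected} if any two of its members are joined by a sequence of members in which consecutive terms share a ridge.

\begin{lemma}\label{lem:antistar}
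Let $\cS$ be a simplicial $(d-1)$-circuit and $v$ be a vertex of $\cS$.
\begin{itemize}
\item[(a)] The set of all facets is strongly connected, and so is the set of facets which avoid $v$. Every face which avoids $v$ lies in a facet which avoids $v$.
\item[(b)] Suppose that, at a quasi-generic realisation, a strain preserves all ridges which avoid $v$ and vanishes on one of them. Then it is zero on all edges which avoid $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Each strongly connected component of $\cS$ is a cycle, so there is only one. Let $\cC$ be a strongly connected component of the set of facets which avoid $v$, and let $\partial\cC$ be the set of ridges which lie in an odd number of members of $\cC$. By parity, $R+v$ is a facet for each $R\in\partial\cC$. The set $\cC\cup\{R+v:R\in\partial\cC\}$ is the mod $2$ boundary of the cone over $\cC$. It is therefore a cycle, and so contains all facets of $\cS$. Finally, a face which avoids $v$ lies in a ridge which avoids $v$. This ridge lies in at least two facets, at most one of which contains $v$. This proves (a), and (b) follows from (a) and Lemma~\ref{lem:facet}(b).
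\end{proof}

Let $F$ be a facet of a $(d-1)$-cycle, let $i,j\in F$ be distinct and put $Z=F-i-j$. The link of $Z$ is a graph whose degrees are all even. Its edge $ij$ therefore lies on a cycle, so the link contains a path
\[
j,x_1,\dots,x_m,i\qquad\text{with $m\geq 1$ and $x_1,\dots,x_m\notin F$.}
\]
We call this path an {\em $ij$-fan at $F$}. Its {\em facets} are the unions of $Z$ with two consecutive vertices. The first is $F-i+x_1$ and the last is $F-j+x_m$. Reversing an $ij$-fan gives a $ji$-fan.

\section{Three tautness lemmas}\label{sec:three}

We construct three kinds of taut hypergraph around a facet $F$. The first is enough for Theorem~\ref{thm:main}(a). All three are needed for Theorem~\ref{thm:main}(b).

\subsection{A fan lemma and the proof of Theorem \ref{thm:main}(a)}\label{sec:fan}

Our method is to let the vertices outside $F$ converge to a single point. It adapts the limiting argument behind the vertex splitting lemmas of Whiteley \cite{W} and \cite[Section 3.2]{CJT}.

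Let $F\subset V$ be a $d$-set and $U\subseteq V\sm F$. Let $p_0$ be a realisation in $\R^d$ which sends all of $U$ to a point $y$, where $y$ and the points of $p_0(F)$ are affinely independent. Choose sufficiently general vectors $\xi_x\in\R^d$ for $x\in U$, and obtain $p_\tau$ from $p_0$ by moving each $x\in U$ to $y+\tau\xi_x$. A {\em limit strain} of a hypergraph $H$ is a limit, along a sequence of non-zero values $\tau\to0$, of strains which preserve all hyperedges of $H$ at $p_\tau$. A limit strain preserves all hyperedges at $p_0$.

If $H$ is not taut, then we can choose these strains to be unit vectors supported on the pairs of $H$. By compactness, {\em $H$ is therefore taut if all its limit strains are zero on its pairs.}

\begin{lemma}\label{lem:thin}
Let $Z\subset F$ with $|Z|=d-2$, let $x,x'\in U$ be distinct, and suppose that all $(d-1)$-subsets of $Z+x+x'$ are hyperedges of $H$. Then every limit strain $s$ satisfies $s_{xx'}=0$ and $s_{xw}=s_{x'w}$ for all $w\in Z$.
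\end{lemma}
\begin{proof}
Put $\xi=\xi_{x'}-\xi_x$ and $a_w=p_0(w)-y$ for $w\in Z$. Let $(n_w)$ be the dual basis to $(a_w)$ in their span, $\xi^\perp$ be the component of $\xi$ orthogonal to this span, and $\pi_i$ be the orthogonal projection onto the span of $\{a_w:w\neq i\}$. Then
\[
\xi-\pi_i\xi=\xi^\perp+c_in_i,\qquad\text{where } c_i=\langle\xi,n_i\rangle/\|n_i\|^2 .
\]
Since $\xi$ is general, $\xi^\perp$, each $c_i$ and $\sum_i1/c_i$ are non-zero.

Put $b_w=(\ell_{xw}+\ell_{xx'}-\ell_{x'w})/2$. Its value at $p_\tau$ is $\tau\langle a_w,\xi\rangle+O(\tau^2)$. For $i\in Z$ we have
\[
W_{Z-i+x+x'}=\det g\cdot(\ell_{xx'}-b^\top g^{-1}b),
\]
where $b=(b_w)_{w\in Z-i}$ and $g$ is the Gram matrix of the vectors from $x$ to $Z-i$. Using dots for variations under the strain at $p_\tau$, we obtain
\begin{equation}\label{eq:thin}
\dot\ell_{xx'}=2b^\top g^{-1}\dot b+O(\tau^2).
\end{equation}
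Hence $\dot\ell_{xx'}/\tau$ converges and $s_{xx'}=0$. Choose $\zeta\in\R^d$ such that $2\langle\zeta,\xi\rangle=\lim\dot\ell_{xx'}/\tau$ and
\[
\langle\zeta,a_w\rangle=\lim\dot b_w=(s_{xw}-s_{x'w})/2\qquad(w\in Z).
\]
Dividing (\ref{eq:thin}) by $\tau$ and taking the limit gives $\langle\zeta,\xi-\pi_i\xi\rangle=0$. Thus $\langle\zeta,n_i\rangle=-\langle\zeta,\xi^\perp\rangle/c_i$.

Now subtract the equations which say that $s$ preserves $Z+x$ and $Z+x'$ at $p_0$. This shows that $\zeta$ is orthogonal to $\sum_w\frac{\partial W_{Z+x}}{\partial\ell_{xw}}a_w$. Up to a factor $-2$, this vector is the gradient of $W_{Z+x}$ with respect to the position of $x$. It is therefore a non-zero multiple of the altitude from $y$, and hence of $\sum_in_i$. So $\langle\zeta,\xi^\perp\rangle\sum_i1/c_i=0$. It follows that $\zeta$ is orthogonal to every $n_i$, and hence to every $a_w$.
\end{proof}

\begin{lemma}[Fan lemma]\label{lem:fan}
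Let $F$ be a facet of a $(d-1)$-cycle and suppose that $p_0(F)\cup\{y\}$ is orthocentric. Give every vertex of $U$ the weight of $y$. Let $H$ contain all ridges of $F$, and let $s$ be a weighted limit strain of $H$.
\begin{itemize}
\item[(a)] Let $j,x_1,\dots,x_h$ be an initial segment of an $ij$-fan, with $x_1,\dots,x_h\in U$, such that $H$ contains all ridges of the first $h$ facets. Then $s_{x_1j}=s_{ij}$, $s_{x_gx_{g+1}}=0$ for $g<h$, and $s_{x_gw}=s_{iw}$ for $g\leq h$ and $w\in F-i-j$.
\item[(b)] If all interior vertices of an $ij$-fan lie in $U$ and $H$ contains all ridges of its facets, then $s|_F$ is invariant under the transposition $(i\,j)$.
\item[(c)] If $s|_F$ is invariant under all permutations of $F-w_0$ for some $w_0\in F$, then $s$ vanishes on $F$.
\end{itemize}
\end{lemma}
\begin{proof}
Comparing the equations of Lemma~\ref{lem:facet}(a) for $F$ and $F-i+x_1$ gives $s_{x_1w}=s_{iw}$ for all $w\in F-i$. Part (a) now follows from Lemma~\ref{lem:thin}. Applying (a) from both ends of the fan gives $s_{iw}=s_{jw}$ for $w\in F-i-j$, which is (b). For (c), apply Lemma~\ref{lem:facet}(a) first at $w_0$ and then at any other vertex of $F$.
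\end{proof}

\begin{proposition}\label{prop:taut}
Let $\cS$ be a $(d-1)$-cycle.
\begin{itemize}
\item[(a)] Let $F$ be a facet and $w_0\in F$. Choose an $ij$-fan at $F$ for each edge $ij$ of a connected graph with vertex set $F-w_0$. Then the ridges of $F$ and of the facets of these fans form a taut hypergraph.
\item[(b)] $H_k(\cS)$ is taut for $1\leq k\leq d-2$. If $k\leq d-3$, then the $k$-faces of any one facet form a taut hypergraph.
\end{itemize}
\end{proposition}
\begin{proof}
Take $U=V\sm F$ and let $p_0(F)\cup\{y\}$ be a regular simplex. A limit strain vanishes on $F$ by Lemma~\ref{lem:fan}(b),(c), and is then zero on all other pairs by Lemma~\ref{lem:fan}(a). This proves (a). Applying (a) to every facet gives (b) for $k=d-2$.

For $k\leq d-3$ we argue as in \cite{CJT,LNPR}. At a regular simplex the relevant matrix is the inclusion matrix of the pairs in the $(k+1)$-subsets of a $d$-set. It has rank $\binom d2$ for $2\leq k+1\leq d-2$ by Gottlieb's theorem \cite{G}.
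\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
An infinitesimal motion of $p$ which preserves all $k$-volumes preserves all edge lengths by Proposition~\ref{prop:taut}(b), so it is trivial by Theorem~\ref{thm:graph}(a). Thus $(H_k(\cS),p)$ is infinitesimally volume rigid, and hence volume rigid \cite[Section 2.3]{CJT}.
\end{proof}

\subsection{A pivot lemma}

For a facet $F$ of $\cS$ and a vertex $v\notin F$, let $M(F,v)$ be the graph on $F$ whose edges are the pairs $ij$ such that $F-i-j+v$ is {\em not} a face of $\cS$. If $ij\in M(F,v)$, then every $ij$-fan at $F$ avoids $v$. The next lemma gives a taut hypergraph which uses $v$ only together with one other vertex $a$.

\begin{lemma}[Pivot lemma]\label{lem:pivot}
Let $d\geq5$, let $F$ be a facet of a $(d-1)$-cycle $\cS$, and let $v\notin F$ be a vertex. Suppose that $aj$ and $aj'$ are distinct edges of $M(F,v)$. Then $H_{d-2}(\cS)$ has a taut subhypergraph $H$ such that:
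\begin{itemize}
\item[(a)] $H$ contains all ridges of $F$;
\item[(b)] every hyperedge of $H$ which contains $v$ also contains $a$;
\item[(c)] $v$ lies either in no pair of $H$ or in at least $d$ of them.
\end{itemize}
\end{lemma}
\begin{proof}
Choose an $aj$-fan and an $aj'$-fan. Both avoid $v$. Put $T=F\sm\{a,j,j'\}$. For each $t\in T$, choose a $tj$-fan or a $tj'$-fan which avoids $v$, if there is one. Otherwise call $t$ {\em bad}, and choose both a $tj$-fan and a $tj'$-fan. Let $H$ consist of the ridges of $F$ and of the facets of the chosen fans, except those which contain $v$ but not $a$. Then (a) and (b) hold. Neither $F-j+v$ nor $F-j'+v$ is a facet, so in each fan of a bad vertex $t$ the successor of $v$ lies outside $F$. The vertex $v$ forms a pair of $H$ with this successor and with every vertex of $F-t$, so (c) holds.

To prove that $H$ is taut, we take $U=V\sm(F+v)$ and define $p_0$ as follows. Choose distinct positive numbers $\lambda_w$, $w\in F$, with sum $1$. The matrix $\diag(1/\lambda_w)-{\bf 1}{\bf 1}^\top$ is positive semidefinite with kernel spanned by $\lambda$. It is therefore the Gram matrix of $d$ affinely independent points in $\R^{d-1}\times\{0\}$, which we take as $p_0(F)$. For a small $\eps>0$ put
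\[
p_0(v)=({\bf 0},2),\qquad y=({\bf 0},\tfrac{1+\eps}{2}),\qquad g=\tfrac{(1+\eps)^2}{4}-1<0 .
\]
The squared distances between these $d+2$ points are given, as in Lemma~\ref{lem:formula}, by
\[
\Gamma=\diag(1/\lambda_w)\oplus B,\qquad B=\begin{pmatrix}3&\eps\\ \eps&g\end{pmatrix}.
\]
In particular $p_0(F+v)$ and $p_0(F)\cup\{y\}$ are orthocentric, with $\lambda_v=1/3$ and $\lambda_y=1/g$. Write $B^{-1}{\bf 1}=(\theta\lambda_v,\theta'\lambda_y)^\top$. Then
\begin{equation}\label{eq:theta}
1-\theta=\frac{\eps(3-\eps)}{\det B}\quad\text{and}\quad 1-\theta'=\frac{\eps(g-\eps)}{\det B}\quad\text{have opposite signs},
\end{equation}
and $\theta,\theta'>0$.

Let $s$ be a weighted limit strain of $H$. By Lemma~\ref{lem:fan}(b), $s|_F$ is invariant under all permutations of $\{a,j,j'\}$.

Suppose that $t$ is bad. Put $Z=F-t-j$, and let $x\in U$ be adjacent to $v$ in the $tj$-fan. For $w\in Z-a$, Lemma~\ref{lem:formula} applied to the hyperedge $Z-w+v+x$ gives
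\[
s(Z-w)+\theta\sum_{u\in Z-w}s_{vu}+\theta'\sum_{u\in Z-w}s_{xu}+c_{tjw}\,s_{vx}=0,
\]
where
\[
c_{tjw}=\theta\theta'-\frac{(B^{-1})_{vy}}{\lambda_v\lambda_y}\,\bigl(1+\theta\lambda_v+\theta'\lambda_y-\lambda_t-\lambda_j-\lambda_w\bigr).
\]
Thus $c_{tjw}$ is a non-constant affine function of $\lambda_t+\lambda_j+\lambda_w$, and it is positive because $\eps$ is small. Lemma~\ref{lem:facet}(a) gives $s(Z)=s_{tj}$ and $s(Z-w)=s_{tj}+s_{tw}+s_{jw}$. The hyperedges $Z+v$ and $Z+x$ give
\begin{equation}\label{eq:sum}
\sum_{u\in Z}s_{vu}=\sum_{u\in Z}s_{xu}=-s_{tj}.
\end{equation}
Therefore
\begin{equation}\label{eq:E}
(1-\theta-\theta')s_{tj}+s_{tw}+s_{jw}-\theta s_{vw}-\theta's_{xw}+c_{tjw}\,s_{vx}=0\qquad(w\in Z-a).
\end{equation}
By Lemma~\ref{lem:fan}(a), $s_{xw}=s_{jw}$ if $x$ is the successor of $v$, and $s_{xw}=s_{tw}$ if $x$ is its predecessor. The same statements hold with $j$ and $j'$ interchanged.

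\begin{claim}\label{clm:bad}
Let $t$ be bad. Then $s_{vx}=0$ whenever $x\in U$ is adjacent to $v$ in one of the two fans of $t$. If $v$ has a predecessor in $U$ in one of these fans, then $s|_F$ is invariant under $(t\,j)$.
\end{claim}
\begin{proof}
Let $x$ and $x'$ be the successors of $v$ in the $tj$-fan and the $tj'$-fan. Comparing (\ref{eq:sum}) for the two fans gives $s_{vj}=s_{vj'}$. Comparing (\ref{eq:E}) for $w=j'$ in the first fan with (\ref{eq:E}) for $w=j$ in the second now gives $s_{vx}=s_{vx'}$. Since $d\geq5$, there is a vertex $w\in T-t$. The two instances of (\ref{eq:E}) for this $w$ differ by $(c_{tjw}-c_{tj'w})s_{vx}$. As $\lambda_j\neq\lambda_{j'}$, we obtain $s_{vx}=s_{vx'}=0$.

Suppose that $v$ has a predecessor $x''\in U$. By symmetry we may assume that this happens in the $tj$-fan. Subtracting the equations (\ref{eq:E}) for $x$ and $x''$ gives
\[
\theta'(s_{tw}-s_{jw})=c_{tjw}\,s_{vx''}\qquad(w\in Z-a).
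\]
In addition $s_{ta}-s_{ja}=s_{tj'}-s_{jj'}$. Hence all the numbers $s_{tw}-s_{jw}$, $w\in Z$, have the sign of $s_{vx''}$. Their sum is zero by Lemma~\ref{lem:facet}(a), so they are all zero, and so is $s_{vx''}$.
\end{proof}

\begin{claim}\label{clm:zero}
$s$ vanishes on $F$.
\end{claim}
\begin{proof}
Let $A$ be the set of bad vertices $t$ such that $v$ is the first interior vertex of both fans of $t$, and put $r=|A|$. By Claim~\ref{clm:bad} and Lemma~\ref{lem:fan}(b), $s|_F$ is invariant under all permutations of $F\sm A$. By Lemma~\ref{lem:fan}(c) we may assume that $r\geq2$.

Let $t\in A$ and put $\rho_t=\sum_{u\in F-t}s_{vu}$. For $w\in F-t-a$ the set $F-t-w+v$ is a hyperedge of $H$, and $s(F-t-w)=s_{tw}$. Hence
\begin{equation}\label{eq:rho}
s_{vw}=s_{tw}+\rho_t\qquad(w\in F-t-a).
\end{equation}
Summing over $w$, and using $s_{ta}=s_{tj}=s_{vj}-\rho_t$, we obtain $(d-2)\rho_t=s_{vj}-s_{va}$. So $\rho_t$ does not depend on $t$, and (\ref{eq:rho}) shows that $s|_F$ is also invariant under all permutations of $A$.

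Let $\alpha$, $\beta$, $\gamma$ be the values of $s$ on the pairs of $F$ with two, one and no vertices in $A$, respectively. Lemma~\ref{lem:facet}(a) gives
\[
(r-1)\alpha+(d-r)\beta=0=r\beta+(d-r-1)\gamma .
\]
If $\beta\neq0$, it follows that $\alpha-\beta$ and $\beta-\gamma$ have opposite signs. On the other hand, take $t\in A$ and substitute (\ref{eq:rho}) into (\ref{eq:E}) for the successor of $v$. This shows that $(1-\theta)s_{tw}+(1-\theta')s_{jw}$ does not depend on $w\in Z-a$. Comparing $w\in A-t$ with $w=j'$ gives
\[
(1-\theta)(\alpha-\beta)+(1-\theta')(\beta-\gamma)=0 .
\]
By (\ref{eq:theta}) this forces $\beta=0$, and hence $\alpha=\gamma=0$.
\end{proof}

For each bad $t$, equations (\ref{eq:E}) and (\ref{eq:sum}) for its two fans now give $s_{vw}=0$ for all $w\in F-t$. The remaining pairs of $H$ are covered by Claim~\ref{clm:bad} and Lemma~\ref{lem:fan}(a). Hence $H$ is taut.
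\end{proof}

\subsection{A bipyramid lemma}

Our third lemma will be used when all the graphs $M(F,v)$ are matchings.

\begin{lemma}[Bipyramid lemma]\label{lem:bipyramid}
Let $F$ be a $d$-set, let $x,x'\notin F$ be distinct, and let $i,i'\in F$ be distinct. Let $M$ be a matching on $F-i$ and $M'$ be a matching on $F-i'$. Let $H$ consist of the $(d-1)$-subsets of $F$, the sets $(F\sm e)+x$ for pairs $e\notin M$ in $F$, and the sets $(F\sm e)+x'$ for pairs $e\notin M'$ in $F$. Then $H$ is taut.
\end{lemma}
\begin{proof}
We first change coordinates. Suppose that $p(F)$ is affinely independent. Let $n_u$, $u\in F$, be the gradients of its barycentric coordinates, and put $C_{uw}=W_F\langle n_u,n_w\rangle$. Then $C$ has zero row sums and $C_{uu}=W_{F-u}$. Deleting the row and column of a vertex from $C$ leaves the adjugate of the Gram matrix of the edge vectors at that vertex. So the off-diagonal entries of $C$ are smooth coordinates for the shape of $p(F)$, and any negative values of them occur.

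Let $\beta_u$ be the barycentric coordinates of the projection of $p(x)$ onto $\aff p(F)$, and let $\eta W_F$ be the squared distance from $p(x)$ to $\aff p(F)$. Then $(C,\beta,\eta)$ are smooth coordinates for the squared distances in $F+x$, and Pythagoras' theorem gives
\begin{equation}\label{eq:apex}
W_{F-u-w+x}=\eta\,(C_{uu}C_{ww}-C_{uw}^2)+\beta_u^2C_{ww}+\beta_w^2C_{uu}-2\beta_u\beta_wC_{uw}.
\end{equation}
We use similar coordinates for $x'$.

Choose $p$ so that the off-diagonal entries of $C$ are negative and algebraically independent over $\Q$, and so that $p(x)$ and $p(x')$ lie outside $\aff p(F)$ and project to $p(i)$ and $p(i')$, respectively. Put
\[
\varphi_{uw}=\frac{C_{uu}C_{ww}-C_{uw}^2}{C_{uw}}<0,\qquad
\Phi_u=\sum_{w\neq u}\varphi_{uw}=C_{uu}\Bigl(1+\sum_{w\neq u}\frac{C_{ww}}{C_{uw}}\Bigr).
\]
As a rational function, $\Phi_u$ has a pole along $C_e=0$ exactly when $u\in e$. Hence the numbers $\Phi_u$ are non-zero and distinct.

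Consider a strain which preserves all hyperedges at $p$, and let $h=\dot C$ be the induced variation of $C$. Then $h$ has zero diagonal and zero row sums. Differentiating (\ref{eq:apex}) and its analogue for $x'$ gives
\begin{equation}\label{eq:h}
h_e=\kappa\varphi_e\quad(e\subset F-i,\ e\notin M),\qquad h_e=\kappa'\varphi_e\quad(e\subset F-i',\ e\notin M'),
\end{equation}
where $\kappa=\dot\eta/(2\eta)$ and $\kappa'$ is defined in the same way for $x'$. We will show that $h=0$.

Suppose that $d\geq5$. Two matchings cannot cover a triangle, so some pair in $F-i-i'$ lies in neither $M$ nor $M'$. Hence $\kappa=\kappa'$. So, on pairs, $h-\kappa\varphi$ is supported on $(M\cap M')\cup N$, where $N$ consists of $ii'$ and, if they exist, the edge of $M$ at $i'$ and the edge of $M'$ at $i$. The graph $N$ is a path or a triangle, has at most four vertices, and is vertex-disjoint from $M\cap M'$. Choose $u\in F$ outside $N$. If $M\cap M'$ does not cover $u$, then row $u$ of $h$ gives $\kappa\Phi_u=0$. If $uw\in M\cap M'$, then rows $u$ and $w$ give $\kappa\Phi_u=\kappa\Phi_w$. In both cases $\kappa=0$. Thus $h$ is supported on a graph whose components are paths or triangles, and its zero row sums force $h=0$.

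Suppose that $d=4$. Then $h$ takes equal values on complementary pairs, and its three values add up to zero. Choose distinct pairs $e,f\notin M$ in $F-i$ with $i'\in e$, and distinct pairs $e',f'\notin M'$ in $F-i'$. If $h\neq0$, then (\ref{eq:h}) shows that $\varphi_e/\varphi_f$ is a quotient of two of $\varphi_{e'}$, $\varphi_{f'}$ and $-\varphi_{e'}-\varphi_{f'}$. This must be an identity of rational functions. But if $C_e\to0$ and all other off-diagonal entries equal $-1$, then $\varphi_e$ is unbounded while $\varphi_f,\varphi_{e'},\varphi_{f'}$ have negative limits. So again $h=0$.

It follows from (\ref{eq:h}) that $\dot\eta=0$. Differentiating (\ref{eq:apex}) for the pairs $iw$ now gives $\dot\beta_w=\dot\beta_iC_{ww}/C_{iw}$. Since $\sum_u\dot\beta_u=0$ and $\Phi_i\neq0$, we have $\dot\beta=0$. The same argument applies to $x'$, so the strain is zero on all pairs of $H$.
\end{proof}

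\section{Global volume rigidity of simplicial circuits}\label{sec:global}

We now prove Theorems~\ref{thm:main}(b) and~\ref{thm:global}. Throughout this section, $\cS$ is a simplicial $(d-1)$-circuit with vertex set $V$, $1\leq k\leq d-2$, $p$ is a generic realisation of $H_k(\cS)$ in $\R^d$, and $q$ is a volume equivalent realisation in $\R^d$.

\subsection{Derivations and the case $k\leq d-3$}

We use an algebraic form of Connelly's argument \cite{C} that a generic framework shares its stresses with every equivalent framework.

Put $N=d|V|-\binom{d+1}{2}$. By infinitesimal volume rigidity, the numbers $W_\Delta(p)=W_\Delta(q)$, for the $k$-faces $\Delta$, generate a field of transcendence degree $N$ over $\Q$. The vectors of squared distances of all realisations in $\R^d$ lie on an irreducible variety of dimension $N$ defined over $\Q$. Hence $\ell(q)$ is a generic point of this variety, and its coordinates are algebraic over the above field. In particular, {\em $q$ is quasi-generic}.

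Let $\K$ be the field of real numbers which are algebraic over $\Q(p)$. After applying an isometry, we may assume that the coordinates of $q$ lie in $\K$. Recall that the values of a derivation $D:\K\to\K$ on a transcendence basis can be prescribed arbitrarily, and determine $D$. Each derivation gives a strain $D\ell(q)$, and
\begin{equation}\label{eq:chain}
\sum_e\frac{\partial W_\Delta}{\partial\ell_e}(q)\,D\ell_e(q)=DW_\Delta(p)\qquad\text{whenever }W_\Delta(q)=W_\Delta(p).
\end{equation}
For $v\in V$, let $\K_v$ consist of the elements of $\K$ which are algebraic over $\Q(p|_{V-v})$. A {\em $v$-derivation} is a derivation which is zero on $\K_v$. An element of $\K$ lies in $\K_v$ if and only if it is killed by every $v$-derivation. So (\ref{eq:chain}) has the following consequence.

\begin{lemma}\label{lem:free}
Let $H$ be a taut hypergraph on $V-v$ such that $W_\Delta(q)=W_\Delta(p)$ for all its hyperedges $\Delta$. Then $\ell_e(q)\in\K_v$ for all pairs $e$ of $H$.\qed
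\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $k\leq d-3$]
We may assume that $k\geq2$. Let $e$ be an edge of $\cS$. For each $v\notin e$, some facet contains $e$ and avoids $v$. Hence $\ell_e(q)\in\K_v$ by Proposition~\ref{prop:taut}(b) and Lemma~\ref{lem:free}.

Let $D$ be any derivation. On the two ends of $e$, the velocity field $Dp$ agrees with the sum of a trivial infinitesimal motion and a dilation $cp$, both defined over $\K$. Let $D'$ be the derivation such that $D'p$ equals this sum on all of $V$. Then $D-D'$ is a sum of $v$-derivations with $v\notin e$, so it kills $\ell_e(p)$ and $\ell_e(q)$. By (\ref{eq:chain}) and homogeneity, the strain $D'\ell(q)-2c\,\ell(q)$ preserves all $k$-faces at $q$, so it is zero on $e$. We also have $D'\ell_e(p)=2c\,\ell_e(p)$. Hence $D$ kills $\kappa_e=\ell_e(q)/\ell_e(p)$. As $D$ was arbitrary, $\kappa_e$ is algebraic over $\Q$.

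The squared edge lengths of a $k$-face $p(\Delta)$ are algebraically independent. So the polynomial $W_\Delta$ is invariant under the substitution $\ell_e\mapsto\kappa_e\ell_e$. For each Hamilton path $P$ on $\Delta$, the monomial $\prod_{e\in P}\ell_e$ has a non-zero coefficient in $W_\Delta$, because it arises from exactly two terms of the Cayley--Menger determinant and these have the same sign. Thus $\prod_{e\in P}\kappa_e=1$. Any two pairs in $\Delta$ lie on a common Hamilton cycle, so all the $\kappa_e$ with $e\subset\Delta$ are equal. They are positive, and hence equal to $1$.
\end{proof}

\subsection{A propagation lemma}

From now on $k=d-2$. A {\em seed} is a pair $(v,R)$, where $v$ is a vertex and $R$ is a ridge of $\cS$ avoiding $v$, such that $\ell_e(q)\in\K_v$ for all pairs $e\subset R$.

\begin{lemma}\label{lem:seed}
If there is a seed, then $\ell_e(q)=\ell_e(p)$ for all edges $e$ of $\cS$.
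\end{lemma}
\begin{proof}
It suffices to show that, if $v$ is the vertex of a seed, then $\ell(q)$ and $\ell(p)$ agree on every facet containing $v$. Indeed, once they agree on a facet, each ridge $R$ of that facet and each facet $R+v'$ give a new seed $(v',R)$, and $\cS$ is strongly connected.

Applying Lemma~\ref{lem:antistar}(b) to the strains $D\ell(q)$ for $v$-derivations $D$, we see that $\ell_e(q)\in\K_v$ for all edges $e$ which avoid $v$. Put $X_u=\ell_{vu}(p)$ and $Y_u=\ell_{vu}(q)$. Any $d$ of the $X_u$ form a transcendence basis of $\K$ over $\K_v$. By (\ref{eq:chain}) and Lemma~\ref{lem:facet}(b), the following holds for every facet $F$ containing $v$:
\begin{equation}\label{eq:local}
\text{a $v$-derivation which kills $X_u$ for all $u\in F-v$ also kills $Y_u$ for all $u\in F-v$.}
\end{equation}
Fix such a facet $F$ and put $R=F-v$.

\begin{claim}\label{clm:affine}
There are $\kappa,b_u\in\K_v$ such that $Y_u=\kappa X_u+b_u$ for all $u\in R$.
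\end{claim}
\begin{proof}
Choose $u_0\notin F$, and let $D_u$ be the commuting $v$-derivations $\partial/\partial X_u$ for the basis $(X_u)_{u\in R+u_0}$. By (\ref{eq:local}), $D_{u_0}Y_w=0$ for $w\in R$. Given $u\in R$, choose a second facet $F'=F-u+u'$ and a $v$-derivation $D$ with $DX_u=1$ and $DX_w=0$ for $w\in F'-v$. Applying (\ref{eq:local}) to $D$ and $F'$, and to $D-D_u$ and $F$, gives $D_uY_w=0$ for $w\in R-u$. Put $\kappa_u=D_uY_u$. It follows that $D_w\kappa_u=0$ for all $w\neq u$.

Let $Z$ be a $(d-2)$-subset of $R$. The polynomial $W_{Z+v}$ is quadratic in the variables $\ell_{vu}$, $u\in Z$. Its Hessian in these variables has entries $Q_{uw}=-\frac12W_Z\langle n_u,n_w\rangle$, where the $n_u$ are the gradients of the barycentric coordinates of the simplex $Z$. At both $p$ and $q$, the matrix $Q$ has entries in $\K_v$ and kernel spanned by ${\bf 1}$. Its entries are non-zero, since this is so for a regular simplex. Applying $D_uD_w$ to $W_{Z+v}(q)=W_{Z+v}(p)$ gives
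\begin{equation}\label{eq:hess}
\kappa_u\kappa_wQ_{uw}(q)=Q_{uw}(p)
\end{equation}
for distinct $u,w\in Z$. Applying $D_u$ once more gives $D_u\kappa_u=0$. So $\kappa_u$ and $Y_u-\kappa_uX_u$ lie in $\K_v$, and (\ref{eq:hess}) holds for $u=w$ too. Comparing the kernels of the two sides of (\ref{eq:hess}) shows that $\kappa_u$ is constant on $Z$, and hence on $R$.
\end{proof}

Let $\beta_i$, $i\in R$, be the barycentric coordinates of the projection of $p(v)$ onto $\aff p(R)$, and let $\eta$ be the squared distance from $p(v)$ to $\aff p(R)$. Define $\beta_i'$ and $\eta'$ in the same way for $q$. Then
\[
X_u=\eta+\Bigl\|\sum_i\beta_ip(i)-p(u)\Bigr\|^2,\qquad Y_u=\eta'+\Bigl\|\sum_i\beta'_iq(i)-q(u)\Bigr\|^2,
\]
and the squared norms are quadratic polynomials in $\beta$ and $\beta'$ over $\K_v$. In particular, $\eta$ and any $d-2$ of the $\beta_i$ are algebraically independent over $\K_v$, and we treat them as variables. The differences $X_u-X_w$ and the $\beta_i$ are affine functions of each other over $\K_v$, and the same is true for $q$. So Claim~\ref{clm:affine} implies that each $\beta_i'$ is an affine function of $\beta$, and that $P=\kappa\eta-\eta'$ is a polynomial in $\beta$.

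We have $W_{F-i}(p)=W_R(p)\beta_i^2+W_{R-i}(p)\,\eta$, and similarly for $q$. Use $W_R(q)=W_R(p)$, and compare the terms free of $\eta$ in $W_{F-i}(q)=W_{F-i}(p)$. This gives
\[
W_R(p)\,(\beta'_i-\beta_i)(\beta'_i+\beta_i)=W_{R-i}(q)\,P\qquad(i\in R).
\]
If $P\neq0$ then, by unique factorisation, the affine functions $\beta_i'\pm\beta_i$ all lie in a space of dimension at most two. This is impossible, because the $d-1\geq3$ functions $\beta_i$ are linearly independent. Hence $P=0$ and $\beta_i'=\pm\beta_i$. Since $\sum\beta_i'=\sum\beta_i$, all the signs are positive.

Claim~\ref{clm:affine} now becomes the polynomial identity
\[
\Bigl\|\sum_i\beta_iq(i)-q(u)\Bigr\|^2=\kappa\Bigl\|\sum_i\beta_ip(i)-p(u)\Bigr\|^2+b_u .
\]
Evaluating it at the vertices of $R$ gives $b_u=0$ and $\ell_{uw}(q)=\kappa\ell_{uw}(p)$ for $u,w\in R$. Finally, $W_R(q)=W_R(p)$ gives $\kappa=1$. So $\ell(q)$ and $\ell(p)$ agree on $F$.
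\end{proof}

\subsection{The case $k=d-2$}

It remains to find a seed. One small complex needs its own argument.

\begin{lemma}\label{lem:33}
Suppose that $d=4$, that $V$ is the disjoint union of two triples $A$ and $B$, and that the faces of $\cS$ are the sets which contain neither $A$ nor $B$. Then there is a seed.
\end{lemma}
\begin{proof}
For $z\in V$, let $H_z$ consist of the triangles which lie in a facet containing $z$. If $z\in A$, these are the triangles of $\cS$ which do not contain the pair $A-z$, and similarly for $z\in B$. For every pair $e$, the triangles of $\cS$ not containing $e$ form a taut hypergraph which covers all other pairs. When $e$ lies in $A$ or $B$, this follows from Proposition~\ref{prop:taut}(a), applied to each facet containing the third vertex $w_0$ of that triple. Otherwise it follows from Lemma~\ref{lem:bipyramid} with $F=V\sm e$.

Let $J(p)$ and $J(q)$ be the values of the $18\times15$ matrix $(\partial W_\Delta/\partial\ell_e)$. The $14$ pairs of $H_z$ form the graph $K_6$ minus an edge, which is minimally rigid in $\R^4$. So their squared lengths are algebraically independent, both at $p$ and at $q$. By (\ref{eq:chain}), the restrictions of $J(p)$ and $J(q)$ to the rows in $H_z$ therefore have the same column space over $\K$, namely the set of all vectors $(DW_\Delta(p))_{\Delta\in H_z}$. Fix a pair $e$ and let $c$ be the corresponding column of $J(q)$. Then, for each $z$, there is a strain $s^z$ such that $J(p)s^z$ and $c$ agree on $H_z$.

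Let $F=\{1,2,3,4\}$ be a facet. We show that $s^1,\dots,s^4$ agree on $F$. For distinct $z,z'\in F$ choose an $ij$-fan, where $ij=F-z-z'$, and let $H_{zz'}=H_{z'z}$ consist of the triangles of $F$ and of the facets of this fan. Consider the following linear system in unknown strains $r^{zz'}=-r^{z'z}$ on the pairs of $H_{zz'}$:
\[
r^{zz'}\text{ preserves every triangle of }H_{zz'},\qquad r^{zz'}+r^{z'z''}+r^{z''z}\text{ vanishes on }F .
\]
The differences $s^z-s^{z'}$ solve this system at $p$. Suppose that it has a non-zero solution at $p$. Then it has one at every realisation, since $p$ is generic. So the degeneration used for Proposition~\ref{prop:taut} gives a non-zero solution consisting of limit strains.

By Lemmas~\ref{lem:facet}(a) and~\ref{lem:fan}(b), this solution satisfies $r^{zz'}|_F=\alpha_{zz'}u_{zz'}$, where $u_{zz'}$ is $2$ on $zz'$ and on its complement in $F$, and $-1$ on the other four pairs. Up to scaling, the only linear relation between $u_{zz'},u_{z'z''},u_{z''z}$ is that their sum is zero. So $\alpha_{zz'}=\alpha_{z'z''}=\alpha_{z''z}$ for all distinct $z,z',z''$. Thus
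\[
\alpha_{12}=\alpha_{23}=\alpha_{42}=-\alpha_{24}=-\alpha_{12},
\]
and by symmetry every $\alpha_{zz'}$ is zero. Lemma~\ref{lem:fan}(a) now shows that the solution is zero, a contradiction.

Any two facets containing a given pair have a common vertex. Hence the strains $s^z$ fit together to give a strain $s$ with $J(p)s=c$. This strain preserves at $p$ all triangles not containing $e$, so it is supported on $e$. Thus column $e$ of $J(q)$ is $\kappa_e$ times column $e$ of $J(p)$, for some $\kappa_e$. Both matrices have independent columns, so $\kappa_e\neq0$, and (\ref{eq:chain}) gives $D\ell_e(p)=\kappa_eD\ell_e(q)$ for all $D$ and $e$. Hence $\ell_e(q)\in\K_v$ whenever $v\notin e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $k=d-2$]
Since $\cS$ is not the boundary of a simplex, $|V|\geq d+2$. By Lemma~\ref{lem:seed} it suffices to find a seed. We distinguish three cases.

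\medskip\noindent
{\bf\boldmath Case 1: some vertices $v$ and $w_0$ are not adjacent in $\cS$.}
Choose a facet $F$ containing $w_0$. All facets used in Proposition~\ref{prop:taut}(a) contain $w_0$, so they avoid $v$. Lemma~\ref{lem:free} gives a seed.

\medskip\noindent
{\bf\boldmath Case 2: the graph of $\cS$ is complete, and some $M(F,v)$ has two edges $aj$ and $aj'$.}
If $d=4$, then Proposition~\ref{prop:taut}(a), applied to the path $j,a,j'$, gives a taut hypergraph which avoids $v$. Lemma~\ref{lem:free} then gives a seed. So suppose that $d\geq5$, and let $H$ be given by Lemma~\ref{lem:pivot}. Again by Lemma~\ref{lem:free}, we may assume that $v$ lies in at least $d$ pairs of $H$.

Consider the vector field on realisations which moves $v$ with velocity equal to the vector from $v$ to $a$, and fixes all other vertices. Differentiation along this field defines a derivation $L$ of $\Q[\ell]$. Explicitly, $L\ell_{vw}=\ell_{aw}-\ell_{vw}-\ell_{va}$, where $\ell_{aa}=0$, and $L\ell_e=0$ if $v\notin e$. For $v\in\Delta$, the function $W_\Delta$ is a polynomial of degree at most two in the vector from $a$ to $v$, and $L$ multiplies its homogeneous part of degree $h$ by $-h$. Hence, at every realisation,
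\begin{equation}\label{eq:L}
\begin{aligned}
LW_\Delta&=0&&\text{if }v\notin\Delta,\\
LW_\Delta&=-2W_\Delta&&\text{if }v,a\in\Delta,\\
(L+1)(L+2)W_\Delta&=2W_{\Delta-v+a}&&\text{if }v\in\Delta,\ a\notin\Delta.
\end{aligned}
\end{equation}
Let $D$ be the $v$-derivation with $Dp(v)=p(a)-p(v)$. Then $D(f(p))=(Lf)(p)$ for all $f\in\Q[\ell]$. We will show that the same identity holds at $q$.

Put $s=D\ell(q)-(L\ell)(q)$. Every hyperedge of $H$ either avoids $v$ or contains $a$. So (\ref{eq:chain}) and the first two lines of (\ref{eq:L}) show that $s$ preserves all hyperedges of $H$ at $q$, as well as all ridges which avoid $v$. Hence $s$ vanishes on $F$ and is zero on at least $d$ pairs containing $v$. By Lemma~\ref{lem:antistar}(b) and the completeness of the graph, $s$ also vanishes on $V-v$. Now $s$ is the variation of $\ell$ under a velocity field on $q$, and the complete graph on $V-v$ together with $d$ edges at $v$ is infinitesimally rigid at $q$. So $s=0$, and $D(f(q))=(Lf)(q)$ for all $f\in\Q[\ell]$.

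It follows that $f(p)=f(q)$ implies $(Lf)(p)=(Lf)(q)$. The last line of (\ref{eq:L}) therefore gives
\begin{equation}\label{eq:shift}
W_{\Delta-v+a}(q)=W_{\Delta-v+a}(p)\qquad\text{for all ridges $\Delta$ with $v\in\Delta$ and $a\notin\Delta$}.
\end{equation}
Let $\cS'$ be the image of $\cS$ under the mod $2$ chain map induced by $v\mapsto a$. Its facets are the $d$-subsets of $V-v$ which are images of an odd number of facets of $\cS$, and it is a cycle. Let $F'\neq F$ be a facet of $\cS$ containing $F-a$. Since $aj\in M(F,v)$, we have $F'\neq F-a+v$. So $F'$ avoids both $a$ and $v$, and is a facet of $\cS'$. Every ridge of $\cS'$ is the image of a ridge of $\cS$, and so has the same volume in $p$ and $q$ by (\ref{eq:shift}). Since $H_{d-2}(\cS')$ is taut by Proposition~\ref{prop:taut}(b), Lemma~\ref{lem:free} shows that $(v,F-a)$ is a seed.

\medskip\noindent
{\bf\boldmath Case 3: every $M(F,v)$ is a matching.}
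Choose facets $F$ and $F-i+x$ with $x\notin F$. Since $\cS$ is a circuit and is not the boundary of $F+x$, there is an $i'\in F$ such that $F-i'+x$ is not a facet. Choose a facet $F-i'+x'$ with $x'\notin F$. Then $i'\neq i$ and $x'\neq x$, and the matchings $M(F,x)$ and $M(F,x')$ avoid $i$ and $i'$, respectively. By Lemma~\ref{lem:bipyramid}, the ridges of $\cS$ contained in $F+x$ or in $F+x'$ form a taut hypergraph. If $|V|\geq d+3$, then it avoids some vertex, and Lemma~\ref{lem:free} gives a seed.

Suppose that $|V|=d+2$. The complements of the facets form a graph on $V$ which contains an even number of edges of every triangle. This graph is therefore complete bipartite, with parts $A$ and $B$, say. The faces of $\cS$ are then the sets which contain neither $A$ nor $B$. For $u\in A$ and $w\in B$, the edges of $M(V-u-w,u)$ are all the pairs in $B-w$. Hence $|B|\leq3$, and similarly $|A|\leq3$. Since $d\geq4$, we have $d=4$ and $|A|=|B|=3$, so Lemma~\ref{lem:33} gives a seed.
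\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The edge lengths of $\cS$ determine its $k$-volumes. Together with Theorem~\ref{thm:main}(b), this shows that a realisation in $\R^d$ is volume equivalent to $p$ if and only if it has the same edge lengths as $p$. Now apply Theorem~\ref{thm:graph}(b).
\end{proof}

\section{Closing remarks and open problems}\label{sec:closing}

\subsection{The boundary of a simplex}

The following simplices were used by Mohar and Rivin \cite{MR}, who credit a four-dimensional example to Tuckey. For $0<t<2d/(d-1)$, let $T(t)$ be the $d$-simplex in which one edge has squared length $t$ and all other edges have length $1$. Let $2\leq k\leq d-2$ and $t_0=k/(k-1)$. The squared volume of a $k$-face containing the special edge is a constant multiple of $t(2t_0-t)$. So $T(t_0-\delta)$ and $T(t_0+\delta)$ have the same $k$-volumes for small $\delta$. In particular, the genericity of $p$ cannot be dropped from Theorem~\ref{thm:main}(b).

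When $k=d-2$, the Jacobian of the map from squared edge lengths to squared $k$-volumes is a square matrix. Its determinant at $T(t)$ is a polynomial in $t$ which is non-zero at $t=1$ \cite{MR}. So we can choose $\delta>0$ such that this map is a local diffeomorphism at both $T(t_0-\delta)$ and $T(t_0+\delta)$. Every simplex near the first is then volume equivalent to one near the second. Hence the conclusion of Theorem~\ref{thm:main}(b) fails in the excluded case for some generic $p$.

\subsection{Volumes of facets}

Subdividing a facet of a simplicial $(d-1)$-manifold adds one vertex and increases the number of facets by $d-1$. After sufficiently many subdivisions there are fewer than $d|V|-\binom{d+1}{2}$ facets, and then $H_{d-1}(\cS)$ is not generically volume rigid in $\R^d$. So Theorem~\ref{thm:main} does not extend to $k=d-1$. Our methods do not decide which simplicial manifolds are locally, or globally, determined by the volumes of their facets, and we leave this as an open problem.

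\end{document}
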